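\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\vol}{vol}

\title{Coxeter groups, finite fields and a small hyperbolic $8$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By reducing a Lorentzian root lattice modulo $4$, we construct an orientable hyperbolic $8$-manifold of Euler characteristic $8$, and we prove that no congruence $8$-manifold is smaller. It follows that the smallest arithmetic hyperbolic $8$-manifold is non-compact. We also remove the admissibility hypothesis from a theorem of Everitt and Howlett on torsion free subgroups of Coxeter groups, and replace the exponent $mn+\ell$ in their index by $m+n$.
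\end{abstract}

\section*{Introduction}

The field with sixteen elements has no self-dual normal basis. In this paper that small fact is made responsible for the freeness of a group action on hyperbolic $8$-space, whose quotient has the least volume possible for a congruence manifold.

The manifold Siegel problem asks for the least volume of a complete hyperbolic manifold of given dimension. In even dimensions the volume is proportional to the Euler characteristic $\chi$, and the problem has been solved in dimensions $4$ and $6$ by examples with $|\chi|=1$ \cite{RT00,ERT}. Dimension $8$ has remained far from this. The manifolds of \cite{BE} and \cite{IMM} have $\chi=3171350$ and $\chi=278528$, and the smallest that we have found in the literature, due to Everitt and Howlett \cite{EH}, has $\chi=2176$.

Their manifold comes from a general theorem. Take an irreducible Weyl group $W(\Psi)$ of rank $n$ and attach $m$ new nodes to its symbol by edges labelled $4$. If the nodes of attachment are \emph{admissible}, a condition on the root lattice modulo $2$, they find a normal torsion free subgroup of index $2^{mn+\ell}|W(\Psi)|$, where $0\le\ell\le m$. In most cases they enlarge it by a cyclic group of order $2^p$, the $2$-part of the Coxeter number (or $8$, for $E_6$). When the Coxeter group is $\PO_{8,1}\Z$, the final index is $2^8|W(E_8)|$.

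We improve both the theorem and its application. For the general family we obtain an index dividing $2^{m+n}|W(\Psi)|$, with no condition on the nodes. In $\PO_{8,1}\Z$ we obtain the index $2^4|W(E_8)|$. The main gain comes from moving to a commensurable Coxeter group, where we find an orientable manifold with
\[
\chi=8,\qquad \vol=\frac{128\pi^4}{105}.
\]
We then show that this is the exact minimum over all congruence arithmetic hyperbolic $8$-manifolds. We also show that every compact arithmetic one is strictly larger. This proves the arithmetic case, in dimension $8$, of the conjecture of Belolipetsky and Emery \cite{BE} that the smallest manifold is non-compact. They proved that case in dimensions at least $30$. We do not settle the Siegel problem without the congruence hypothesis: the minimum lies between $\chi=1$ and $\chi=8$.

Two ideas are borrowed. Long \cite{Long} built closed $4$-manifolds by pulling back a Sylow $17$-subgroup of $\Sp_4(4)$ and then passing to a subgroup of index two. We begin in the same way with $\Sp_8(2)$. The enlargement of a torsion free group by a cyclic $2$-group comes from \cite{EH} and \cite{ERT}. For the lower bounds we use Prasad's volume formula \cite{Prasad} and the estimates drawn from it by Emery \cite{Emery}.

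Section \ref{s:prelim} introduces the group we work in and \S\ref{s:tech} studies its involutions. The subgroups are constructed in \S\S\ref{s:normal}--\ref{s:large}, by arguments that can be checked by hand. The lower bounds are in \S\ref{s:lower}, and the geometric statements are in \S\ref{s:manifolds}. The main results are Theorems \ref{t:general}--\ref{t:manifold}.

\section{Preliminaries on reflection groups and lattices}\label{s:prelim}

\subsection{Torsion and volume}

A finite subgroup of a Coxeter group is conjugate into a finite \emph{visible} subgroup, that is, one generated by some of the nodes of the symbol \cite{Bourbaki}. In any group, a finite subgroup acts freely on the cosets of a torsion free subgroup, so its order divides the index.

The Euler characteristic of a lattice $\Pi$ of isometries of $\HH^8$ is multiplicative in the index, and is a positive integer when $\Pi$ is torsion free. The Gauss--Bonnet theorem reads
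\begin{equation}\label{e:GB}
\vol(\HH^8/\Pi)=\frac{16\pi^4}{105}\,\chi(\Pi).
\end{equation}
Throughout, we put
\[
w_8=|W(E_8)|=2^{14}\,3^5\,5^2\,7=696729600 .
\]

\subsection{A simplex group}

Let $E$ be the $E_8$ root lattice, with simple roots $\alpha_1,\dots,\alpha_8$ numbered as in \cite{Bourbaki}. Let $\omega\in E$ be the fundamental weight dual to $\alpha_1$, so that $(\omega,\omega)=4$. Put
\[
L=E\perp\Z v,\qquad (v,v)=-2,\qquad Q(x)=\tfrac12(x,x).
\]
This is an even lattice of signature $(8,1)$ and determinant $-2$. With $\alpha_0=v-\omega$, the vectors $\alpha_0,\dots,\alpha_8$ form a basis of roots, with symbol
\[
\begin{array}{ccccccccccccccc}
\alpha_0&-&\alpha_1&-&\alpha_3&-&\alpha_4&-&\alpha_5&-&\alpha_6&-&\alpha_7&-&\alpha_8\\
&&&&&&|\\
&&&&&&\alpha_2
\end{array}
\]
Let $\Gamma$ be the group generated by the nine reflections. It is the Coxeter group $[3^{4,3,1}]$, and its fundamental region is a non-compact simplex in $\HH^8$ of volume $\pi^4/4572288000$ \cite{JKRT}. By \eqref{e:GB},
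\[
\chi(\Gamma)=1/w_8 .
\]

\subsection{Reduction modulo two}

The radical of $L/2L$ is spanned by $v$. Hence $V=L/(2L+\Z v)\cong E/2E$ carries a non-degenerate alternating form $B$, and we have a homomorphism $\rho:\Gamma\to\Sp(V)$. We often use one letter for a vector of $L$ and its class in $V$.

The reflection in a root $\alpha$ maps to the transvection $x\mapsto x+B(x,\alpha)\alpha$. The group $\Gamma$ contains the reflections in the roots of $E$. It also contains the reflections in $v-x$ for all $x\in E$ of norm $4$, since $W(E_8)$ is transitive on such $x$. These roots represent all $120+135$ non-zero classes of $V$, so $\rho$ is onto.

Let $\Gamma(2)=\ker\rho$. Its elements act trivially on $L/2L$, because they preserve $Q$ and $Q(v)$ is odd. As $|\Sp_8(2)|=68\,w_8$, we have
\[
\chi(\Gamma(2))=68 .
\]

Write $\Tr$ and $\tr$ for the traces of $\F_{256}$ and $\F_{16}$ to $\F_2$, and put $\bar x=x^{16}$. Thus $\Tr x=\tr(x+\bar x)$. We identify $V$ with $\F_{256}$ in such a way that
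\[
B(x,y)=\Tr(x\bar y).
\]
Let $\eta$ be multiplication by a primitive $17$th root of unity, and let $\varphi(x)=x^2$. Both preserve $B$. The group
\[
N=\langle\eta,\varphi\rangle\cong\Z/17\rtimes\Z/8
\]
is the normalizer in $\Sp(V)$ of the Sylow subgroup $\langle\eta\rangle$, which acts irreducibly on $V$. Every involution of $N$ is conjugate in $N$ to $\iota=\varphi^4:x\mapsto\bar x$.

\section{Technical results on involutions}\label{s:tech}

This section attaches an element of $\F_{16}$ to each element of $\Gamma(2)$, and a basis of $\F_{16}$ to each orientation preserving involution lying over $\iota$. These two invariants will detect all the torsion that we need to avoid.

Let $\gamma=1+2X\in\Gamma(2)$. Then
\[
(Xx,y)+(x,Xy)+2(Xx,Xy)=0\qquad(x,y\in L).
\]
So $X$ preserves the radical of $L/2L$, and $(Xx,x)$ is even. Hence $X$ induces an element $X_\gamma$ of
\[
\mathfrak a=\{X\in\operatorname{End}V\mid B(Xx,x)=0\text{ for all }x\}.
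\]
We have $X_{\gamma\delta}=X_\gamma+X_\delta$, and $X_{g\gamma g^{-1}}=\rho(g)X_\gamma\rho(g)^{-1}$ for $g\in\Gamma$.

Every $X\in\operatorname{End}V$ has a unique expression $Xx=\sum_{i=0}^7a_ix^{2^i}$ with $a_i\in\F_{256}$. Put $a(X)=a_0$. The space $\mathfrak a$ is spanned by the maps $X_{e,f}:x\mapsto B(x,e)f+B(x,f)e$, and
\begin{equation}\label{e:ef}
a(X_{e,f})=\bar ef+e\bar f\in\F_{16},\qquad \tr a(X_{e,f})=B(e,f).
\end{equation}
Thus we have a homomorphism
\[
\tau:\Gamma(2)\to\F_{16},\qquad \tau(\gamma)=a(X_\gamma).
\]
By \eqref{e:ef}, $\tr\tau$ is invariant under conjugation by $\Gamma$. Directly from the definition,
\begin{equation}\label{e:equiv}
\tau(g\gamma g^{-1})=\tau(\gamma)^{2^j}\qquad\text{if }\rho(g)=\eta^i\varphi^j .
\end{equation}

For an involution $g\in\Gamma$, let $L_\pm=L_\pm(g)$ be its $\pm1$ eigenlattices. As $g$ fixes a point of $\HH^8$, the lattice $L_-$ is positive definite.

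\begin{lemma}\label{l:inv}
The values of $\tau$ on the involutions of $\Gamma(2)$ are precisely $1$ and the eight elements of trace one. In particular $\tau$ is onto, and it vanishes on no involution.
\end{lemma}

\begin{proof}
If $\gamma=1+2X$ is an involution, then $-X$ is the projection onto $L_-$, so $L=L_+\perp L_-$. Since $\det L=-2$, one of the summands is even and unimodular, and the rest follows from the fact that its signature is divisible by $8$.

If this summand is $L_-$, it has rank $8$, so $X_\gamma=1$ and $\tau(\gamma)=1$. This case occurs: take the longest element of $W(E_8)$.

If it is $L_+$, it has signature $(1,1)$, and so has a basis of isotropic vectors $e,f$ with $(e,f)=1$. Then $X_\gamma=1+X_{e,f}$, and $\tau(\gamma)=1+\bar ef+e\bar f$ has trace one.

This case occurs too. The roots $\alpha_0,\dots,\alpha_6$ span a lattice $E_7$, whose dual is generated over it by $\frac12(\alpha_0+\alpha_2+\alpha_3)$. That vector has integral inner product with all of $L$. So $E_7$ is an orthogonal summand of $L$, and we may take the longest element of its Weyl group. Since $\rho$ is onto, the conjugates of this involution realize every pair $e,f\in V$ with $B(e,f)=1$. Taking $e=1$ gives all the values of trace one.
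\end{proof}

\begin{lemma}\label{l:det}
For $\gamma\in\Gamma(2)$ we have $\det\gamma=(-1)^{\tr\tau(\gamma)}$.
\end{lemma}

\begin{proof}
The right hand side is a non-trivial $\Gamma$-invariant character of $\Gamma(2)$. The group $\Sp_8(2)$ is perfect with trivial Schur multiplier \cite{Atlas}, so $H^2(\Sp_8(2);\Z/2)=0$. By the inflation--restriction sequence, the character extends to $\Gamma$. The Coxeter generators are all conjugate, so the only non-trivial character of $\Gamma$ is the determinant.
\end{proof}

A basis $u_1,\dots,u_4$ of $\F_{16}$ over $\F_2$ is \emph{self-dual} if $\tr(u_iu_j)=\delta_{ij}$. Such bases exist, since the trace form is non-degenerate and not alternating.

\begin{lemma}\label{l:lift}
There is an involution $g_0\in\Gamma$ with $\rho(g_0)=\iota$.
\end{lemma}

\begin{proof}
For a self-dual basis we have $B(u_i,u_j)=0$ and
\[
x+\bar x=\sum_i\tr\big((x+\bar x)u_i\big)u_i=\sum_iB(x,u_i)u_i .
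\]
So $\iota$ is the product of the transvections in four independent, mutually orthogonal vectors. By Witt's theorem, it is conjugate in $\Sp(V)$ to the image of the product of the commuting reflections in $\alpha_2,\alpha_3,\alpha_5,\alpha_7$. Now use the surjectivity of $\rho$.
\end{proof}

\begin{proposition}\label{p:basis}
Let $g\in\Gamma$ be an involution with $\det g=1$ and $\rho(g)=\iota$.
\begin{description}
\item[(i).] The lattice $L_-(g)$ is spanned by four mutually orthogonal roots, unique up to order and signs. Their classes in $V$ form a self-dual basis $\BB(g)$ of $\F_{16}$.
\item[(ii).] If $g'$ is another such involution and $\tau(g'g)=0$, then $\BB(g')=\BB(g)$.
\end{description}
\end{proposition}

\begin{proof}
(i). The image of $L_-$ in $V$ contains $(1+\iota)V=\F_{16}$ and is fixed by $\iota$, so it equals $\F_{16}$. As $L_-$ is primitive, the kernel of $L_-/2L_-\to V$ has order at most two. So $L_-$ has rank $4$ or $5$, and $\det g=1$ forces rank $4$. Hence $L_-/2L_-\cong\F_{16}$ and $L_-=(1-g)L+2L_-=(1-g)L$.

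For $y=x-gx$ and $y'\in L_-$ we have $(y,y')=2(x,y')$. Thus $\frac12(\ ,\ )$ is integral on $L_-$, and modulo $2$ it is
\[
B(x,y')=\tr\big((x+\bar x)y'\big)=\tr(yy').
\]
So its determinant is odd. For an odd prime $p$, the lattice $L\otimes\Z_p$ is unimodular and is the orthogonal sum of the eigenlattices of $g$, so the determinant is also prime to $p$. A positive definite unimodular lattice of rank $4$ has an orthonormal basis, unique up to order and signs. This gives (i).

(ii). By (i), $Q(x-gx)$ is congruent modulo $4$ to the number of elements of $\BB(g)$ that appear in the expansion of $x+\bar x$. Therefore
\[
\BB(g)=\{x+\bar x\mid x\in L,\ Q(x-gx)\equiv1\bmod4\}.
\]
Let $\gamma=g'g$. Since $Q(x-gx)=2Q(x)-(x,gx)$ and $g'=\gamma g$, we get
\[
Q(x-g'x)-Q(x-gx)\equiv2d(x)\bmod4,\qquad d(x)=B(x,X_\gamma\bar x)=\Tr(x\cdot X_\gamma x).
\]
It remains to show that $d=0$.

As $g\gamma g=\gamma^{-1}$, the map $X_\gamma$ commutes with $\iota$. Both maps are self-adjoint for $B$, so $B(x,X_\gamma\bar y)$ is symmetric in $x$ and $y$, and its diagonal $d$ is additive. Written as a polynomial of degree less than $256$, an additive function involves only the monomials $x^{2^j}$. On the other hand
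\[
d(x)=\sum_{i=0}^7\Tr\big(a_ix^{1+2^i}\big),
\]
and the terms with $i\ne0$ contribute only exponents having two non-zero binary digits. These must cancel. Hence $d(x)=\Tr(a_0x^2)$, and $a_0=\tau(\gamma)=0$.
\end{proof}

The last ingredient is a special case of a theorem of Lempel and Weinberger \cite{LW}.

\begin{lemma}\label{l:normal}
No self-dual basis of $\F_{16}$ is invariant under $\varphi$.
\end{lemma}

\begin{proof}
Let $u$ belong to such a basis. Then $\tr u=\tr u^2=1$. So $u^2$ is a different element of the basis, and $\tr u^3=0$. But $t=u+u^4$ satisfies $t+t^2=\tr u=1$, whence
\[
1=t\cdot t^2=u^3+u^6+u^{12}+u^9=\tr u^3 .\qedhere
\]
\end{proof}

\section{Normal subgroups without torsion}\label{s:normal}

We first treat the family of \cite{EH}. Let $W(\Psi)$ be a Weyl group of rank $n$, and let $s_1,\dots,s_m$ be any nodes of $\Psi$. Form a symbol $\Theta$ by adding nodes $t_1,\dots,t_m$ and joining $t_i$ to $s_i$ by an edge labelled $4$. The construction of \cite{EH} uses a separate copy of the root lattice for each $t_i$. We use one copy for all of them, with one extra coordinate for each.

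Let $\beta_s$ $(s\in\Psi)$ be the simple roots, and $\omega_i$ the fundamental weight belonging to $s_i$. Let $W(\Psi)$ act on the direct sum of the weight lattice and $\Z^m$, trivially on $\Z^m$. Write $e_i$ for the sum of $\omega_i$ and the $i$th basis vector of $\Z^m$. Then $s_i(e_i)=e_i-\beta_{s_i}$, and the other generators fix $e_i$. So the $\beta_s$ and the $e_i$ are a basis for an invariant lattice. Let $A\cong\F_2^{m+n}$ be its reduction modulo $2$, and define
\[
\psi:W(\Theta)\to A\rtimes W(\Psi),\qquad \psi(s)=(0,s),\quad\psi(t_i)=(e_i,1).
\]
The Coxeter relations hold. Indeed, $\psi(t_i)$ commutes with every $\psi(t_j)$ and with $\psi(s)$ for $s\ne s_i$, while $(\psi(s_i)\psi(t_i))^2$ lies in $A$.

\begin{theorem}\label{t:general}
For every choice of $\Psi$ and $s_1,\dots,s_m$, the kernel of $\psi$ is a normal torsion free subgroup of $W(\Theta)$, of index dividing $2^{m+n}|W(\Psi)|$.
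\end{theorem}

\begin{proof}
We must show that $\psi$ is injective on each finite visible subgroup $W(\Delta)$. A component of $\Delta$ that contains some $t_i$ is a chain $t_i,r_1,\dots,r_{k-1}$ of type $B_k$, with $k\ge1$, the $r_j$ in $\Psi$, and $r_1=s_i$ if $k>1$. Hence $W(\Delta)=R\rtimes W(\Delta\cap\Psi)$, where $R$ is an elementary abelian $2$-group. A basis of $R$ consists of the elements
\[
t_i,\quad r_1t_ir_1,\quad r_2r_1t_ir_1r_2,\quad\dots
\]
taken over all these components. Their images in $A$ are
\[
e_i,\quad e_i+\beta_{r_1},\quad e_i+\beta_{r_1}+\beta_{r_2},\quad\dots
\]
and these vectors are independent, even when all the components are taken together. So $\psi$ embeds $R$ in $A$. It is also the identity on $W(\Delta\cap\Psi)$, and the result follows.
\end{proof}

The bound is attained when one node is attached to an end of $A_n$, for then $W(\Theta)=W(B_{n+1})$ is finite of order $2^{n+1}|W(A_n)|$. It is smaller than even the non-normal index $2^{mn+\ell-p}|W(\Psi)|$ of \cite{EH} whenever $(m-1)(n-1)>p+1$. It gains nothing on their index when $m=1$, which is the case that matters in dimension $8$, and for that we return to $\Gamma$.

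Let $\Pi_0=\ker\tau$. By \eqref{e:equiv} it is normal in $\rho^{-1}(N)$, and $\rho^{-1}\langle\eta\rangle/\Pi_0$ is a central extension of $\Z/17$ by $\F_{16}$. This extension is therefore $\F_{16}\times\Z/17$. Let $\Pi_1$ be the preimage of the factor $\Z/17$.

\begin{lemma}\label{l:Pi}
The groups $\Pi_0\subset\Pi_1$ are normal in $\rho^{-1}(N)$ and preserve orientation. The group $\Pi_0$ is torsion free and has index $16$ in $\Gamma(2)$.
\end{lemma}

\begin{proof}
The factor $\Z/17$ is characteristic, which gives the normality. The determinant is trivial on $\Pi_0$ by Lemma \ref{l:det}, and so on $\Pi_1$, as $[\Pi_1:\Pi_0]$ is odd. By Minkowski's lemma, an element of prime order in $\Gamma(2)$ is an involution. Now apply Lemma \ref{l:inv}.
\end{proof}

\section{A larger subgroup without torsion}\label{s:large}

We have $\chi(\Pi_1)=64$, and we now gain a further factor of $8$ from the Frobenius map. By Lemmas \ref{l:inv} and \ref{l:det}, $\Gamma(2)$ contains elements of determinant $-1$. So there is an $h\in\Gamma$ with $\rho(h)=\varphi$ and $\det h=1$. Choose any such $h$, and put
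\[
\Pi=\Pi_1\langle h\rangle .
\]

\begin{theorem}\label{t:main}
The subgroup $\Pi\subset\Gamma$ is torsion free and has index $8\,|W(E_8)|$, so that $\chi(\Pi)=8$. It preserves orientation and contains the principal congruence subgroup of level $4$.
\end{theorem}

\begin{proof}
With $g_0$ as in Lemma \ref{l:lift}, write $h^4=\gamma g_0$, where $\gamma\in\Gamma(2)$. Then $h^8=\gamma\cdot g_0\gamma g_0^{-1}$, and \eqref{e:equiv} gives
\[
\tau(h^8)=\tau(\gamma)+\tau(\gamma)^{16}=0 .
\]
So $[\Pi:\Pi_0]\le17\cdot8$. Since $\rho(\Pi)=N$ has order $136$, we conclude that $\Pi\cap\Gamma(2)=\Pi_0$ and
\[
\chi(\Pi)=\frac{68\cdot16}{136}=8 .
\]
The last sentence of the theorem follows from Lemma \ref{l:Pi} and the definition of $\tau$.

Suppose that $g\in\Pi$ has prime order. By Lemma \ref{l:Pi} it is not in $\Gamma(2)$, so its order is $2$ or $17$. A rational $9\times9$ matrix cannot have order $17$. Thus $g$ is an involution, and after conjugating in $\Pi$ we may assume that $\rho(g)=\iota$.

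The involution $g'=hgh^{-1}$ also lies over $\iota$, and both have determinant one. Moreover $g'g\in\Pi\cap\Gamma(2)=\ker\tau$. So $\BB(g')=\BB(g)$ by Proposition \ref{p:basis}. But $h$ carries $L_-(g)$ to $L_-(g')$, so $\BB(g')=\varphi\,\BB(g)$. This contradicts Lemma \ref{l:normal}.
\end{proof}

\begin{corollary}\label{c:PO}
The Coxeter group $\PO_{8,1}\Z$ has a torsion free subgroup of index $2^4|W(E_8)|$.
\end{corollary}

\begin{proof}
The subspace $\F_{16}\subset V$ has $17$ images under $N$, so its stabilizer in $\Pi$ has $\chi=136$. This stabilizer preserves the preimage of $\F_{16}$ in $L$. That lattice has determinant $-2^9$, and all its inner products are even. Halving the form gives a unimodular lattice of signature $(8,1)$, which must be $I_{8,1}$. Finally, $\chi(\PO_{8,1}\Z)=17/(2w_8)$ by \cite{RT97}.
\end{proof}

\section{No smaller congruence subgroups}\label{s:lower}

An arithmetic lattice of isometries of $\HH^8$ lies in $\SO(f)(k)$, for a quadratic form $f$ in nine variables over a totally real field $k$. Here an isometry $g$ is identified with $\det(g)\,g$. The lattice is cocompact exactly when $k\ne\Q$. We call it a \emph{congruence} lattice if it contains the image of a congruence subgroup of $\Spin(f)(k)$. This includes every lattice that is congruence in the sense of the orthogonal group.

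Let $(P_v)$ be a coherent family of parahoric subgroups, and $\Lambda_P=\Spin(f)(k)\cap\prod P_v$. If $d=[k:\Q]$, then Prasad's formula \cite{Prasad} (see \cite[\S2]{Emery}) gives
\begin{equation}\label{e:prasad}
\chi(\Lambda_P)=2^{1-4d}\prod_{j=1}^4|\zeta_k(1-2j)|\prod_v\lambda_v .
\end{equation}
Here $\lambda_v$ is an integer. If the residue field is $\F_q$ and $P_v$ has reductive quotient $M_v$, it is the part prime to $q$ of $|\Spin_9(q)|/|M_v(\F_q)|$. For $k=\Q$ the right hand side of \eqref{e:prasad} is $w_8^{-1}\prod\lambda_p$.

The first two results need no congruence hypothesis.

\begin{proposition}\label{p:compact}
A torsion free cocompact arithmetic lattice $H$ has $\chi(H)>8$.
\end{proposition}

\begin{proof}
Lift the orientation preserving subgroup of $H$ to $\Spin(8,1)$, and let $\widetilde\Lambda$ be a maximal lattice containing its preimage. Then $\chi(H)$ is an integer multiple of $\chi(\widetilde\Lambda)$. Let $D$ and $h_k$ be the discriminant and class number of $k$, and put $C=3!\,5!\,7!/(2\pi)^{20}=3.946\ldots\times10^{-10}$. Emery \cite[\S2]{Emery} shows that
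\[
\chi(\widetilde\Lambda)>\frac2{h_k}\Big(\frac C2\Big)^dD^{18}\ge\frac18\Big(\frac{6C}\pi\Big)^dD^{17},
\]
and that when $h_k=1$, the number $\chi(\widetilde\Lambda)$ is \eqref{e:prasad} times a power of $2$.

The last expression exceeds $8$ if $d=2$ and $D\ge17$, if $d=3$ and $D\ge81$, and for all $d\ge4$. Here we use $D\ge725$ for $d=4$, and Odlyzko's bound $D>6.5^d$ for $d\ge5$, as quoted in \cite{Emery}. This leaves $D=5,8,12,13$ and $49$, all with $h_k=1$. The middle expression exceeds $8.7$ for $D=13$ and $40$ for $D=49$. For the other three fields the zeta values are
\[
\begin{array}{ccccc}
\hline
D&\zeta_k(-1)&\zeta_k(-3)&\zeta_k(-5)&\zeta_k(-7)\\ \hline
5&1/30&1/60&67/630&361/120\\
8&1/12&11/120&361/252&24611/240\\
12&1/6&23/60&1681/126&257543/120\\ \hline
\end{array}
\]
So in these cases $\chi(H)$ is divisible by $19$ or $23$.
\end{proof}

For a Lorentzian lattice $M$, let $O^+(M)$ be its group of automorphisms preserving $\HH^8$. Let $I$ be $\Z^9$ with the form $x_1^2+\dots+x_7^2+3x_8^2-x_9^2$. Let $L'\subset I$ be the sublattice of vectors of even norm, and put $\Gamma'=O^+(L')$.

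\begin{proposition}\label{p:reduce}
Let $H$ be a torsion free arithmetic lattice with $\chi(H)\le7$. Up to conjugacy, either $H\subset\Gamma$, or $H\subset\Gamma'$ and $\chi(H)=5$. Moreover $\Gamma=O^+(L)$, and $\chi(\Gamma')=2^{-b}\,1200/w_8$ for an integer $b\le2$.
\end{proposition}

\begin{proof}
By Proposition \ref{p:compact}, $k=\Q$. The group $H$ normalizes a coherent family $(P_p)$, by \cite[Proposition 1.4]{BP}. Let $\Lambda$ be the normalizer of the family in $\SO(f)(\Q)$, let $\Lambda_0$ be the image of $\Lambda_P$, and let $T$ be the set of primes where $P_p$ is not hyperspecial. The spinor norm embeds $\Lambda/\Lambda_0$ in the group of square classes generated by $-1$ and $T$. Since $\chi(\Lambda_0)=2\chi(\Lambda_P)$, we obtain
\begin{equation}\label{e:max}
\chi(\Lambda)=2^{-b}\,w_8^{-1}\prod_{p\in T}\lambda_p,\qquad b\in\Z,\quad b\le|T| .
\end{equation}

An odd prime $r$ dividing $p^4+1$ is $1$ modulo $8$, so it does not divide $\chi(H)w_8$. Such an $r$ divides $\lambda_p$ unless $M_p$ has type $B_4$ or ${}^2D_4$. So every $p\in T$ has type ${}^2D_4$ and $\lambda_p=p^4-1$, and $T$ is the set of primes at which $f$ is not split. The form of $L$ has the same signature as $f$ and is split at every prime. Hence $|T|$ is even, by Hilbert reciprocity.

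The set $T$ determines $f$ up to scaling, and it determines each $P_p$ up to conjugacy in $\SO(f)(\Q_p)$. The normalizer of $P_p$ contains elements of every unit spinor norm. So by strong approximation \cite[Theorem 7.12]{PR}, $T$ determines $\Lambda$ up to conjugacy.

To describe $\Lambda$, scale $f$ to have determinant $-2\prod_{p\in T}p$, and take a maximal even lattice $M$. Each $M\otimes\Z_p$ is the orthogonal sum of an even unimodular lattice of rank $8$ and a line. For $p\notin T$, the function $Q$ takes a unit value on the line. For $p\in T$ it takes a value of valuation one on a generator, and the first summand has minus type modulo $p$. These give the required parahorics, so $\Lambda=O^+(M)$. An indefinite rational form in five or more variables represents every rational number, so we can choose $M$ to contain the root lattice $A_4$. Thus $\Lambda$ contains an element of order $5$.

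If $T$ is empty, we may take $M=L$. Then $\Gamma\subset\Lambda$ and $\chi(\Lambda)\ge\chi(\Gamma)$ by \eqref{e:max}, so $\Lambda=\Gamma$.

Otherwise $|T|\ge2$, and $5$ divides
\[
[\Lambda:H]=2^b\,\chi(H)\,w_8\Big/\prod_{p\in T}(p^4-1).
\]
We have $5\notin T$, since $13$ divides $5^4-1$. So $5$ divides every factor $p^4-1$. Counting powers of $5$ gives $\chi(H)=5$, $|T|=2$ and $25\nmid p^4-1$ for $p\in T$. The odd primes dividing $p^2+1$ are $1$ modulo $4$, so $p^2+1$ is $5$ or $10$. Hence $T=\{2,3\}$.

Finally, $L'$ has the local structure just described for this $T$. It has determinant $-12$. Its unimodular summand has determinant $-1$ at the prime $3$. At the prime $2$ that summand is the orthogonal complement of $(1,\dots,1)$, of determinant $-3$. Both have minus type.
\end{proof}

Now let $\Lambda$ be $\Gamma$ or $\Gamma'$, and keep the notation $P_p$, $\Lambda_P$ and $\Lambda_0$. The group $\Gamma'$ acts on the $8$-dimensional symplectic space $L'/2I$, with image between $\Omega_8^-(2)$ and $O_8^-(2)$. So in both cases there is a reduction map $\Lambda\to\Sp_8(2)$.

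We need two facts about maximal subgroups.
\begin{description}
\item[(a).] Let $p$ be an odd prime and $r$ an odd prime divisor of $p^4+1$. A maximal subgroup of $\Omega_9(p)$ of order divisible by $r$ is either $\mathrm{PSL}_2(17)$ or the stabilizer $\Omega_8^-(p).2$ of a non-degenerate line \cite[Tables 8.58--8.59]{BHR}.
\item[(b).] No proper subgroup of $\Omega_8^-(3)$ has order divisible by $13\cdot41$ \cite{Atlas}.
\end{description}

\begin{lemma}\label{l:odd}
Let $H\subset\Lambda$ be a torsion free congruence lattice with $\chi(H)\le7$, and with $\chi(H)=5$ if $\Lambda=\Gamma'$. Let $\widehat H$ be the closure in $\prod P_p$ of the preimage of $H\cap\Lambda_0$ in $\Lambda_P$. Then $\widehat H$ contains $P_p$ for every odd $p$. The image $K$ of $H$ in $\Sp_8(2)$ is conjugate to a subgroup of $N$ containing $\eta$.
\end{lemma}

\begin{proof}
By strong approximation and the congruence hypothesis, the index $i$ of $\widehat H$ in $\prod P_p$ equals $[\Lambda_0:H\cap\Lambda_0]$. This divides $[\Lambda:H]$ and has the same odd part. Now $[\Lambda:H]$ is $\chi(H)w_8$ for $\Gamma$, and $2^bw_8/240$ for $\Gamma'$. So $i\le7w_8$, the prime factors of $i$ are at most $7$, and $p^8\nmid i$ for odd $p$.

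For odd $p$, let $G_p$ be the simple quotient of $P_p$. It is $\Omega_9(p)$, except that $G_3=\Omega_8^-(3)$ for $\Gamma'$. We claim that $\widehat H$ maps onto $G_p$. For $\Omega_8^-(3)$ this follows from (b).

For $\Omega_9(p)$, suppose that the image is a proper subgroup, and apply (a). The index of $\mathrm{PSL}_2(17)$ exceeds $7w_8$. The line stabilizer has index $p^4(p^4-1)/2$, which forces $p=3$, $\Lambda=\Gamma$ and index $3240$. Here $\Lambda_0$ is the orientation preserving subgroup of $\Gamma$. A root of $E$ spans a line of the relevant type in $L/3L$, since its complement has determinant $-1$. The stabilizer of this line in $\Lambda_0$ contains a finite group of order $|W(E_7)|=2903040$. But it also contains a conjugate of the torsion free group $H\cap\Lambda_0$, with index $i/3240\le1505280$. This is impossible, and the claim follows.

Consequently $G_p$ is not a composition factor of the projection of $\widehat H$ to any $P_\ell$ with $\ell\ne p$. For $\ell=2$ this holds because $|G_p|>|\Sp_8(2)|$. By Goursat's lemma, $\widehat H\cap P_p$ maps onto $G_p$, and so onto the quasisimple reductive quotient of $P_p$. The kernel of the map to that quotient has a congruence filtration whose layers are irreducible modules over $\F_p$: the adjoint module of dimension $36$, or, for $\Omega_8^-(3)$, the natural and adjoint modules of dimensions $8$ and $28$. So $[P_p:\widehat H\cap P_p]$ is either $1$ or a multiple of $p^8$. As it divides $i$, it is $1$.

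The odd part of $i$ is now the odd part of the index of $K$ in the image of $\Lambda$. For $\Gamma$ it is a multiple of $3^55^27$, and for $\Gamma'$ it is $3^4\cdot5\cdot7$. In neither case is it divisible by $17$. The odd parts of $|\Sp_8(2)|$ and $|\Omega_8^-(2)|$ are $3^55^27\cdot17$ and $3^4\cdot5\cdot7\cdot17$. Hence $|K|$ is $17$ times a power of $2$.

By Burnside's theorem $K$ is soluble. It acts irreducibly in characteristic $2$, so it has no non-trivial normal $2$-subgroup. Its Sylow $17$-subgroup is therefore normal.
\end{proof}

\begin{theorem}\label{t:lower}
Every torsion free congruence lattice $H$ of isometries of $\HH^8$ has $\chi(H)\ge8$.
\end{theorem}

\begin{proof}
Suppose that $\chi(H)\le7$, and apply Proposition \ref{p:reduce} and Lemma \ref{l:odd}.

Suppose first that $H\subset\Gamma'$. The sign changes of $x_1,\dots,x_8$ form a group of order $2^8$ acting trivially on $L'/2I$. Hence $[\Gamma':H]\ge2^8|\Omega_8^-(2)|/136$. With $\chi(\Gamma')\ge300/w_8$, this gives $\chi(H)\ge160$, a contradiction.

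So $H\subset\Gamma$, and after conjugation $\rho(H)=\langle\eta,\varphi^{8/c}\rangle$ with $c\in\{1,2,4,8\}$. Put $j=[\Gamma(2):H\cap\Gamma(2)]$. Then
\begin{equation}\label{e:jc}
\chi(H)=\frac{68j}{17c}=\frac{4j}c,
\end{equation}
so $j\le14$. The main step is to show that $H$ contains $\ker\tau$.

By Lemma \ref{l:odd}, $H$ contains a principal congruence subgroup of $\Gamma$ whose level is a power of $2$. So $H=\Gamma\cap\overline H$, where $\overline H$ is the closure of $H$ in $O(L\otimes\Z_2)$. Let $G$ be the closure of $\Gamma(2)$. It is a pro-$2$ group, to which $\tau$ extends continuously. Choose $y\in\overline H$ of order $17$. Conjugation by $y$ permutes the $j<17$ cosets of $\overline H\cap G$ in $G$, so it fixes them all. Hence $\overline H$ contains the closed subgroup $J=[G,y]$, which is normal in $G$. By coprime action, $G=JZ$, where $Z$ is the centralizer of $y$ in $G$.

We have $L\otimes\Z_2=L_0\perp\Z_2u$, where $y$ fixes $u$, and $L_0$ is free of rank one over the ring of integers $\mathcal O$ of the unramified extension of $\Q_2$ of degree $8$. The lattice $L_0$ is even and unimodular. It has minus type because $17\nmid|O_8^+(2)|$, so its determinant is $5$ modulo squares. An element of $Z$ acts on $u$ by a sign, and on $L_0$ by some $z\in1+2\mathcal O$ with $z\bar z=1$. These $z$ form a group isomorphic to $\{\pm1\}\times\Z_2^4$.

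Normalize the spinor norm so that the reflection in $x$ has norm $Q(x)$. It is then trivial on $\Gamma$, and so on $G$. On $L_0\perp\Z_2u$, the three involutions $(-1,1)$, $(-1,-1)$ and $(1,-1)$ have spinor norms $5$, $-1$ and $-5$. None of these is a square in $\Q_2$. So $Z$ is a torsion free $\Z_2$-module of rank at most $4$.

Thus $G/J$ is an abelian pro-$2$ group with at most four generators. By \eqref{e:equiv}, $\tau$ maps it onto $\F_{16}$, which must be its Frattini quotient. By Lemma \ref{l:inv} this quotient is generated by the images of involutions, and hence so is $G/J$. So $G/J$ has exponent two, and $\tau:G/J\to\F_{16}$ is an isomorphism. This proves that $H\supset\ker\tau$.

We now have $H\cap\Gamma(2)=\tau^{-1}(Y)$ for a subgroup $Y\subset\F_{16}$ invariant under $\varphi^{8/c}$. As $H$ is torsion free, Lemma \ref{l:inv} shows that $\tr Y=0$ and $1\notin Y$. In particular $|Y|\le4$. By \eqref{e:jc}, $\chi(H)=64/(c|Y|)$, so $c|Y|\ge16$. There are two cases.

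If $c=8$ and $Y\ne0$, then the $2$-group $\langle\varphi\rangle$ fixes a non-zero element of $Y$, and this can only be $1$.

If $c=4$ and $|Y|=4$, then $Y\ne\F_4$, so there is an $x\in Y$ with $t=x+x^4\ne0$. We have $t\in Y$ and $t+t^2=\tr x=0$, so $t=1$.

In both cases $1\in Y$, a contradiction.
\end{proof}

\section{The manifolds and their volumes}\label{s:manifolds}

A torsion free lattice acts freely on $\HH^8$, and its quotient is a complete hyperbolic manifold with volume given by \eqref{e:GB}. Call the manifold arithmetic, or congruence, if the lattice is. Theorems \ref{t:main} and \ref{t:lower} and Proposition \ref{p:compact} now give the following.

\begin{theorem}\label{t:manifold}
The quotient $M=\HH^8/\Pi$ is an orientable, non-compact hyperbolic $8$-manifold with
\[
\chi(M)=8,\qquad\vol(M)=\frac{128\pi^4}{105}.
\]
It has the least volume among all congruence hyperbolic $8$-manifolds, orientable or not. Every compact arithmetic hyperbolic $8$-manifold has strictly larger volume.
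\end{theorem}

The volume of $M$ is $1/272$ of that of the $8$-manifold in \cite{EH}, and at most eight times that of any hyperbolic $8$-manifold.

We do not know whether a smaller manifold exists. By Proposition \ref{p:reduce} and Theorem \ref{t:lower}, an arithmetic one would come from a non-congruence subgroup of $\Gamma$ or $\Gamma'$. In particular, an arithmetic $8$-manifold with $\chi=1$ exists if and only if $[3^{4,3,1}]$ has a torsion free subgroup of index $|W(E_8)|$, and no such subgroup can be congruence.

\begin{thebibliography}{99}

\bibitem{BE} M. Belolipetsky and V. Emery, \emph{Hyperbolic manifolds of small volume}, Doc. Math. \textbf{19} (2014), 801--814.

\bibitem{BP} A. Borel and G. Prasad, \emph{Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups}, Publ. Math. IH\'ES \textbf{69} (1989), 119--171.

\bibitem{Bourbaki} N. Bourbaki, \emph{Lie groups and Lie algebras. Chapters 4--6}, Springer, 2002.

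\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, London Math. Soc. Lecture Note Ser. 407, Cambridge Univ. Press, 2013.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford Univ. Press, 1985.

\bibitem{Emery} V. Emery, \emph{On compact hyperbolic manifolds of Euler characteristic two}, Algebr. Geom. Topol. \textbf{14} (2014), 853--861; arXiv:1304.3509.

\bibitem{EH} B. Everitt and R. B. Howlett, \emph{Weyl groups, lattices and geometric manifolds}, Geom. Dedicata \textbf{142} (2009); arXiv:0802.2981.

\bibitem{ERT} B. Everitt, J. G. Ratcliffe and S. T. Tschantz, \emph{Right-angled Coxeter polytopes, hyperbolic six-manifolds, and a problem of Siegel}, Math. Ann. \textbf{354} (2012), 871--905.

\bibitem{IMM} G. Italiano, B. Martelli and M. Migliorini, \emph{Hyperbolic manifolds that fiber algebraically up to dimension 8}, arXiv:2010.10200.

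\bibitem{JKRT} N. W. Johnson, R. Kellerhals, J. G. Ratcliffe and S. T. Tschantz, \emph{The size of a hyperbolic Coxeter simplex}, Transform. Groups \textbf{4} (1999), 329--353.

\bibitem{LW} A. Lempel and M. J. Weinberger, \emph{Self-complementary normal bases in finite fields}, SIAM J. Discrete Math. \textbf{1} (1988), 193--198.

\bibitem{Long} C. Long, \emph{Small volume closed hyperbolic 4-manifolds}, Bull. London Math. Soc. \textbf{40} (2008), 913--916.

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Prasad} G. Prasad, \emph{Volumes of $S$-arithmetic quotients of semi-simple groups}, Publ. Math. IH\'ES \textbf{69} (1989), 91--117.

\bibitem{RT97} J. G. Ratcliffe and S. T. Tschantz, \emph{Volumes of integral congruence hyperbolic manifolds}, J. Reine Angew. Math. \textbf{488} (1997), 55--78.

\bibitem{RT00} J. G. Ratcliffe and S. T. Tschantz, \emph{The volume spectrum of hyperbolic 4-manifolds}, Experiment. Math. \textbf{9} (2000), 101--125.

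\end{thebibliography}

\end{document}
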